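\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\title{\bf The Exceptional Pairs for Subset Divisors of a Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
A subset $B$ of a finite set $A$ of positive integers is an $s$-divisor of $A$ when the sum of $B$ divides $s$ times the sum of $A$. Zbarsky proved that the largest possible number of $k$-element $s$-divisors of an $n$-element set, where $1<k<n-1$, is $\binom{n-1}{k}$ apart from finitely many pairs $(k,n)$ for each $s$. We show that for $s=1$ the only exception is $(2,4)$, as he predicted. For general $s$, we show that the largest $n$ occurring in an exception is $(\frac43+o(1))s$, and that the number of exceptions is $\Theta(s)$.

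\section{Introduction}
Write $\sum X$ for the sum of the elements of a finite set $X$, and let $A=\{a_1<\cdots<a_n\}$ be a set of positive integers. Given a positive integer $s$, a subset $B\subseteq A$ is an \emph{$s$-divisor} of $A$ if $\sum B\mid s\sum A$. Let $d_k^s(A)$ count the $s$-divisors of size $k$, and let $d^s(k,n)$ be its maximum over all $A$ of size $n$. When $s=1$ we omit $s$ from the notation.

Call $A$ a \emph{$(k,s)$-anti-pencil} if its $s$-divisors of size $k$ are exactly the $k$-subsets that avoid $a_n$. Huynh~\cite{huynh} observed that a suitable choice of $a_n$ makes all these subsets divisors, so $d^s(k,n)\ge\binom{n-1}{k}$. He settled the case $s=1$, $n=2k$: for $k\ge3$ we have $d(k,2k)=\binom{2k-1}{k}$, attained only by anti-pencils, while $d(2,4)=4$.

For $1<k<n-1$, call $A$ \emph{exceptional} if $d_k^s(A)\ge\binom{n-1}{k}$ and $A$ is not a $(k,s)$-anti-pencil. Call the pair $(k,n)$ \emph{$s$-exceptional} if such a set exists. Zbarsky~\cite{zbarsky} proved that each $s$ has only finitely many exceptional pairs, which established a corrected form of a conjecture of Huynh. He suggested that $(2,4)$ is the only one for $s=1$. He also asked for good bounds, in terms of $s$, on the size and the number of exceptional pairs. We know of no later work on these questions.

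Our first result settles the case $s=1$.

\begin{theorem}\label{one}
Let $1<k<n$ and $(k,n)\ne(2,4)$. If $|A|=n$ and $d_k(A)\ge\binom{n-1}{k}$, then $A$ is a $k$-anti-pencil. In particular, $d(k,n)=\binom{n-1}{k}$.
\end{theorem}

For general $s$, we determine asymptotically where the exceptions stop, and we count them up to a constant factor.

\begin{theorem}\label{threshold}
Fix $\eps>0$. If $s$ is sufficiently large, every $s$-exceptional pair satisfies $n\le(\frac43+\eps)s$. Conversely, there is an $n_0=n_0(\eps)$ such that $d^s(n-2,n)>\binom{n-1}{n-2}$ whenever $n_0\le n\le(\frac43-\eps)s$.
\end{theorem}

\begin{theorem}\label{count}
The number of $s$-exceptional pairs is $\Theta(s)$.
\end{theorem}

When $k$ is small, the exceptions stop much earlier.

\begin{theorem}\label{smallk}
Every $s$-exceptional pair satisfies $n=O(k\log(ks))$, with an absolute implied constant.
\end{theorem}

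For fixed $k$, the order $\log s$ cannot be lowered: if $s=\operatorname{lcm}(1,\ldots,kn)=e^{O(kn)}$, then every $k$-subset of $\{1,\ldots,n\}$ is an $s$-divisor.

We take two ideas from~\cite{zbarsky}: to concentrate on the subsets containing $a_{n-1}$ or $a_n$, and to control equations in unit fractions by the divisor bound. We also use the same rescaling. Unless stated otherwise, $A$ consists of positive rationals with $\sum A=1$. The $s$-divisors of size $k$ are then the $k$-subsets with sum $s/m$ for a positive integer $m$. We call these subsets \emph{good} and the other $k$-subsets \emph{bad}.

\section{Lemmas}
Put $u=n-k$, $A_j=\{a_1,\ldots,a_j\}$ and $\sigma_j=\sum A_j$. Let $G_j$ be the number of good sets with largest element $a_j$, and let $\theta_j=G_j/\binom{j-1}{k-1}$. For a $(k-1)$-set $C$ with largest element $a_j$, let $g(C)$ be the number of $x\in A_j\setminus C$ for which $C\cup\{x\}$ is good. Let $\gamma_j$ be the average of $g(C)$ over these $C$. Double counting gives $\gamma_j=(j-k+1)\theta_j$.

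\begin{lemma}\label{basic}
Let $A$ be exceptional. Then $G_n\ge1$ and $a_n<\frac{s}{s+1}$, and every good set containing $a_{n-1}$ or $a_n$ has sum $s/m$ with $m\le M:=ns(s+1)$. Moreover,
\begin{equation}\label{eq:G}
G_n+G_{n-1}\ge\binom{n-2}{k-1},
\end{equation}
with equality only if all $k$-subsets of $A_{n-2}$ are good. Equivalent forms of \eqref{eq:G} are
\begin{equation}\label{eq:avg}
\frac{n-1}{u}\theta_n+\theta_{n-1}\ge1
\qquad\text{and}\qquad
\frac{n-1}{u+1}\gamma_n+\gamma_{n-1}\ge u.
\end{equation}
\end{lemma}

\begin{proof}
If no good set contained $a_n$, then $A$ would be an anti-pencil. Good sets have sum at most $\frac s{s+1}$, so $a_n<\frac s{s+1}$ and hence $a_{n-1}>\frac1{n(s+1)}=s/M$. The rest follows from $\binom{n-1}{k}\le d_k^s(A)\le\binom{n-2}{k}+G_{n-1}+G_n$.
\end{proof}

\begin{lemma}\label{line}
Let $s=1$. If $g=g(C)$, then the good sets counted by $g(C)$ have distinct sums $1/m$ with $m\ge g$, and $2g-1<1/\sum C$. Furthermore,
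\[
\gamma_j<\frac12+\frac{j}{2(k-1)\sigma_j}.
\]
\end{lemma}

\begin{proof}
The first assertion is trivial for $g=0$. Otherwise, the sums $1/m_1>\cdots>1/m_g$ lie strictly between $\sum C$ and $2\sum C$, so $m_1+g-1\le m_g<2m_1$. Thus $m_1\ge g$ and $2g-1\le m_g<1/\sum C$.

For $x\in A_j$, let $F(x)$ be the sum of $1/\sum D$ over all $(k-1)$-subsets $D$ of $A_j$ containing $x$. Exchanging $x$ and $a_j$ shows that $F(a_j)\le F(x)$. Therefore
\[
\sigma_jF(a_j)\le\sum_{x\in A_j}xF(x)=\binom{j}{k-1}.
\]
So the average of $1/\sum C$ over the $\binom{j-1}{k-2}$ sets $C$ is at most $j/((k-1)\sigma_j)$.
\end{proof}

\begin{lemma}\label{sparse}
Let $A$ be exceptional, with $k,u\ge3$ and $s\le n^2$. Let $a\in\{a_{n-1},a_n\}$, and let $J\subseteq A\setminus\{a\}$ have at most one element. A uniformly random $k$-set $B$ containing $a$ and avoiding $J$ is good with probability $O(n^{-2/5})$.
\end{lemma}

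\begin{proof}
If $k\le n/2$, reveal all but two elements of $B\setminus\{a\}$. Otherwise, reveal all but two elements of $A\setminus(B\cup J)$. The two hidden elements form a uniformly random pair from a set of at least $n/2$ elements. Consider the graph of those pairs that make $B$ good.

Fix distinct vertices $x,x'$, and write $(x-x')/s=p/q$ in lowest terms. A common neighbor gives a solution of $1/m-1/m'=p/q$ with $m,m'\le M\le n^6$, and different common neighbors give different solutions. If there is a solution, then $q\le n^{12}$. The equation is equivalent to $(q-pm)(q+pm')=q^2$, so by the divisor bound there are $O(n^{1/5})$ common neighbors. Hence $\sum_z\binom{\deg z}{2}=O(n^{11/5})$, and by convexity the graph has $O(n^{8/5})$ edges.
\end{proof}

\begin{lemma}\label{pairs}
Let $X$ be a finite set of positive reals, and let $T$ be a set of reals any two of which differ by at least $\delta>0$. Then at most $\delta^{-1}\sum X+|X|/2$ two-element subsets of $X$ have their sum in $T$.
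\end{lemma}

\begin{proof}
Scale so that $\delta=1$. Let $w(x,y)$ be the length of $[y,y+1]\cap[0,x+\frac12]$, so that $w(x,y)+w(y,x)=1$. For fixed $x$, the intervals $[y,y+1]$ with $x+y\in T$ have disjoint interiors, so the corresponding values $w(x,y)$ add up to at most $x+\frac12$. Now sum over $x$.
\end{proof}

The constant $\frac43$ comes from improving $|X|/2$ to $|X|/4$ for one particular set $T$. Put
\[
\tau_j=\frac{sj}{s+j}\qquad(j\ge0),
\]
and let $e(X)$ be the number of two-element subsets of $X$ whose sum is one of $\tau_1,\tau_2,\ldots$.

\begin{lemma}\label{quarter}
Fix $R$. If $s$ is sufficiently large, then every finite $X\subset(0,R]$ satisfies
\[
e(X)\le\sum X+\left(\tfrac14+s^{-1/2}\right)|X|.
\]
\end{lemma}

\begin{proof}
All indices below are bounded in terms of $R$, and implied constants may depend on $R$. Thus $\tau_j=j-j^2/s+O(s^{-2})$.

Draw an arc from a positive real $y$ to $\tau_j-y$ whenever $y<\tau_j<2y$. Then $e(X)$ counts the arcs with both ends in $X$. Call an arc \emph{lost} if its tail is in $X$ and its head is not.

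Give $y$ the \emph{level} $\ell(y)=i\ge1$ if $\tau_{2i-1}<2y\le\tau_{2i+1}$, and level $0$ if $2y\le\tau_1$. Let $W$ be the union of the intervals $W_i=(\tau_{2i}/2,\tau_i)$ for $i\ge1$. Subtracting the number of $j\ge1$ with $\tau_j\le y$ from the number with $\tau_j<2y$, we find that $y$ has out-degree $\ell(y)+1$ if $y\in W$, and $\ell(y)$ otherwise. Hence
\begin{equation}\label{eq:arcs}
e(X)=\sum_{y\in X}\ell(y)+|X\cap W|-\lambda_1-\lambda_2,
\end{equation}
where $\lambda_1$ counts the lost arcs whose tail $y$ satisfies $y<\ell(y)-s^{-1/2}$, and $\lambda_2$ counts the other lost arcs.

Suppose that $y\in X$ has level $i$ and $y<i-s^{-1/2}$. There is an arc from $y$ to $y'=\tau_{2i-1}-y$, which has level $i-1$ and exceeds $i-1$. The pairs $\{y,y'\}$ obtained in this way are therefore disjoint. If $y'\in X$, then $\ell(y)+\ell(y')-y-y'=O(1/s)$. If $y'\notin X$, then $\ell(y)-y<1$ and the arc is counted by $\lambda_1$. It follows that
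\[
\sum_{y\in X}\ell(y)\le\sum X+s^{-1/2}|X|+\lambda_1.
\]
By \eqref{eq:arcs}, it remains to prove that $|X\cap W|\le|X|/4+\lambda_2$. We will assign disjoint four-element sets $S(y)$ to the points $y\in X\cap W$.

For $y\in W_i$, put $\bar y=\tau_{2i}-y$ and write $\bar y=\tau_i-v/s$. Up to errors of $O(1/s)$, we have $v\in[i^2,2i^2]$. Define
\[
P_0'=\tau_i-y,\qquad P_l=\tau_{i+l}-\bar y\quad(0\le l<i),\qquad Q_l=\tau_{2l}-P_l\quad(1\le l<i).
\]
These numbers are positive, and the subscript of each is its level. Define the \emph{offset} of both $P_l$ and $Q_l$ to be $s(P_l-\tau_l)=v-2il+O(1/s)$, and that of $P_0'$ to be $sP_0'=2i^2-v+O(1/s)$. Let $S(y)$ consist of $y$, $\bar y$ and the two points in the following table. Each point is listed with the range of its offset, up to $O(1/s)$.
\[
\begin{array}{l|ll|ll}
i=1 & P_0&[1,2] & P_0'&[0,1]\\
i=2,\ v\le5 & P_0&[4,5] & P_0'&[3,4]\\
i=2,\ v>5 & P_0&[5,8] & P_1&[1,4]\\
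i=3,\ v\le15 & P_0&[9,15] & Q_1&[3,9]\\
i=3,\ v>15 & P_2&[3,6] & Q_1&[9,12]\\
i=4 & P_0&[16,32] & P_1&[8,24]\\
i=5 & Q_1&[15,40] & Q_2&[5,30]\\
i=6 & P_0&[36,72] & P_2&[12,48]\\
i\ge7 & P_l&[i^2-2il,\,2i^2-2il] & Q_l&[i^2-2il,\,2i^2-2il]
\end{array}
\]
To choose $l$ in the last row, split the integers $i\ge7$ into orbits of the map $i\mapsto2i-2$. These start at $8$, at $10$, and at the odd numbers. Use $l=1$ on the first orbit, $l=2$ on the second, and $l$ on the orbit starting at $2l+1\ge7$. In all cases $2l\le i-1$.

We check that the chosen points are distinct. At a level $l\ge1$ all offsets are positive. So the points $P_l$ lie above the interval $(\tau_{2l}-\tau_l,\tau_l)$ and the points $Q_l$ lie below it, while all points $y,\bar y$ of level $l$ lie inside it. For a fixed $i$, the maps defining our points are injective, and the points $y$ and $\bar y$ lie on opposite sides of $\tau_{2i}/2$. This also separates the points $P_0'$ from the points $P_0$.

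It remains to compare offsets of points of the same kind coming from different $i$, where $P_0$ and $P_0'$ count as one kind. For $i\le6$, the table shows that the closed ranges are disjoint. The ranges for $i=8$ and $i=10$ start at $48$ and $60$, beyond those already used at levels $1$ and $2$ respectively. Finally, the gap between successive ranges in an orbit is
\[
(2i-2)^2-2(2i-2)l-(2i^2-2il)\ge i^2-5i+2>0.
\]
So the sets $S(y)$ have four elements each and are disjoint.

Every point of $S(y)$ can be reached from $y$ using arcs of the forms $y\to\bar y$, $y\to P_0'$, $\bar y\to P_l$, and $P_l\to Q_l$ with $Q_l\in S(y)$. No arc is used for two different $y$. Indeed, the tails of the first three forms determine $y$ and are never tails of the last form, and the head of the last form determines $y$. All these tails are within $O(1/s)$ of their levels. Hence each $y\in X\cap W$ with $S(y)\not\subseteq X$ contributes its own lost arc to $\lambda_2$. At most $|X|/4$ points $y$ have $S(y)\subseteq X$, which completes the proof.
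\end{proof}

\section{Proof of Theorem~\ref{one}}
Throughout this section $s=1$ and $d_k(A)\ge\binom{n-1}{k}$. After the first subsection, we assume that $A$ is exceptional and derive a contradiction. By Lemma~\ref{basic}, we then have $\sigma_{n-1}>\frac12$.

\subsection{$n\le2k$}
The case $n=2k\ge6$ is Huynh's theorem, quoted in the introduction. If $n<2k$, then $n>2u$, so the family $\mathcal F$ of $u$-subsets with sum at least $\frac12$ is intersecting. The Erd\H os--Ko--Rado theorem~\cite{EKR,HM} says that $|\mathcal F|\le\binom{n-1}{u-1}=\binom{n-1}{k}$, with equality only if $\mathcal F$ consists of all $u$-subsets through one element. The complement of every good set lies in $\mathcal F$, so equality holds and $\mathcal F$ is the family of these complements. Since $\mathcal F$ is closed under replacing an element by a larger one, the common element is $a_n$. Thus $A$ is an anti-pencil.

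\subsection{$k=2$, $n\ge5$}
Let $H_g=\frac1g+\cdots+\frac1{2g-1}$. This sequence decreases, with $H_3<\frac45$, $H_4=\frac{319}{420}$ and $H_5<\frac34$. Suppose that $G_j=g\ge1$, and let $\Sigma$ be the total of the sums of these $g$ good pairs. Bounding each remaining element of $A_j$ by $a_j$ and using Lemma~\ref{line}, we get
\begin{equation}\label{eq:mass}
\sigma_j\le\Sigma+(j-2g)a_j,\qquad \Sigma\le H_g,\qquad a_j<\frac1{2g-1}.
\end{equation}
Since $\Sigma<2ga_j$, it follows that
\begin{equation}\label{eq:dense}
\sigma_j\le\frac{j}{2g}H_g\qquad\text{if }j\le2g.
\end{equation}

Next we show that a four-element set whose six pairs are good has sum $\sigma\le\frac27$. In each of its three perfect matchings, the larger pair sum $1/m$ lies in $[\sigma/2,\sigma)$. The three values of $m$ are distinct, because pairs from different matchings share exactly one element. If $\sigma>\frac27$, these values must be $3,4,5$ or $4,5,6$. Then $\sigma=\frac15+\frac1b$ with $5\le b\le11$, and $\sigma-\frac14=\frac1b-\frac1{20}$ is a unit fraction only for $b=10$. But then $\sigma=\frac3{10}$, and neither $\sigma-\frac13$ nor $\sigma-\frac16$ is a positive unit fraction.

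Consequently, if all pairs in $A_j$ are good, then for $j=4,5,6$ respectively,
\begin{equation}\label{eq:clique}
\sigma_4\le\tfrac27,\qquad\sigma_5\le\tfrac5{14},\qquad\sigma_6\le\tfrac27+\tfrac1{10}.
\end{equation}
For the last bound, note that $A_6$ has at least nine distinct pair sums, so $a_1+a_2\le\frac1{10}$.

Now put $p=G_n\ge1$ and $q=G_{n-1}$. By Lemma~\ref{basic}, $p+q\ge n-2$, and equality implies that all pairs in $A_{n-2}$ are good.

\emph{Suppose $p\ge3$.} Then $a_n<\frac15$, and \eqref{eq:mass} with $j=n$ forces $n\ge2p+2\ge8$. So $q\ge(n-2)/2\ge3$. Since $\sigma_{n-1}>\frac45$, \eqref{eq:dense} forces $2q\le n-2$. Hence $p+q=n-2$ and $G_{n-2}=n-3$. Now \eqref{eq:dense} gives $\sigma_{n-2}<\frac35$, although $\sigma_{n-2}>1-2a_n>\frac35$.

\emph{Suppose $p=2$ and $n\ge6$.} Then $\sigma_{n-1}>\frac23$ and $q\ge n-4$. If $n\ge8$, then \eqref{eq:dense} gives $\sigma_{n-1}\le\frac78H_4<\frac23$. If $q\ge n-3$, it gives $\sigma_{n-1}\le\frac56H_3<\frac23$. So $n\in\{6,7\}$ and $q=n-4$. By \eqref{eq:mass} and \eqref{eq:clique}, $\sigma_{n-1}$ is less than $\frac27+\frac13$ or $\frac5{14}+\frac15$ respectively. Both are less than $\frac23$.

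\emph{Suppose $p=1$ and $n\ge6$.} Then $q\ge n-3$. If $n\ge9$, then \eqref{eq:dense} gives $\sigma_{n-1}\le\frac23H_6<\frac12$. If $q=n-2$, it gives $\sigma_{n-1}\le\frac58H_4<\frac12$. So $n\in\{6,7,8\}$ and $q=n-3$. By \eqref{eq:mass} and \eqref{eq:clique}, $\sigma_{n-1}$ is less than $\frac27+\frac15$, $\frac5{14}+\frac17$ or $\frac27+\frac1{10}+\frac19$ respectively. None of these exceeds $\frac12$.

\emph{Suppose $p=2$ and $n=5$.} As $a_5>\frac15$, the two good sums in $(a_5,2a_5)$ are $\frac14,\frac13$ or $\frac13,\frac12$. In the first case, \eqref{eq:mass} gives $1\le\frac7{12}+a_5<\frac56$. In the second, $a_5<\frac13$, and $A_4$ consists of $\frac13-a_5$, $y=\frac12-a_5$, and two elements $z,w$ with $z+w=\frac16+a_5$. Each of $y,z,w$ exceeds $\frac16$, and their three pair sums lie in $(\frac13,\frac12)$. Together with the two bad pairs containing $a_5$, this gives five bad pairs. So $d_2(A)\le5<\binom42$.

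\emph{Suppose $p=1$ and $n=5$.} At least five pairs in $A_4$ are good, so two of its perfect matchings consist of good pairs. Their larger pair sums are distinct and exceed $\frac14$, so they are $\frac12$ and $\frac13$. The second matching gives $\sigma_4\le\frac23$, so $a_5\ge\frac13$. The good pair containing $a_5$ therefore has sum $\frac12$, and $x=\frac12-a_5\in A_4$. The pair sums of the first matching are $\frac12$ and $\frac12-a_5$, so the partner of $x$ in it is $a_5$ or $0$. Neither lies in $A_4$.

\subsection{$k\ge3$, $n>2k$}
Put $\beta=\frac{n-1}{k-1}$. Lemma~\ref{line} gives $\gamma_n<1+\frac{u+1}{2(k-1)}$. If $a_n<\frac13$, it also gives $\gamma_{n-1}<\frac12+\frac34\beta$. If $a_n\ge\frac13$, it gives $\gamma_n\le1$ and $\gamma_{n-1}<\frac12+\beta$. In both cases \eqref{eq:avg} implies
\[
u<\frac{n-1}{u+1}+\frac12+\frac54\beta=\frac{11}4+\frac{k-2}{u+1}+\frac{5u}{4(k-1)}.
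\]
For $k\ge5$ this yields $u<\frac{15}4+\frac5{16}u$, which is false because $u>k$. The inequality also fails for $k=4$, $u\ge6$, and for $k=3$, $u\ge8$. What remains is $(4,9)$ and the pairs $(3,n)$ with $7\le n\le10$.

For $(4,9)$, we have $\frac43\gamma_9+\gamma_8\ge5$, with $\gamma_9<2$ and $\gamma_8<\frac12+\frac4{3\sigma_8}$. If $a_9\le\frac14$, the left side is less than $\frac83+\frac12+\frac{16}9<5$. If $a_9\ge\frac13$, it is less than $\frac43+\frac12+\frac83<5$. Otherwise $\sigma_8>\frac23$, so $a_8>\frac1{12}$ and $a_8+a_9>\frac13$. All $28$ triples $C$ containing $a_9$ have $g(C)\le2$, and the seven that also contain $a_8$ have $g(C)\le1$. So $\gamma_9\le\frac74$, and the left side is less than $\frac73+\frac52<5$.

\subsection{$k=3$, $7\le n\le10$}
Here $G_j=\frac{j-1}2\gamma_j$, so Lemma~\ref{line} gives
\begin{equation}\label{eq:three}
G_j<\frac{j-1}4\left(1+\frac{j}{2\sigma_j}\right).
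\end{equation}
It also gives $G_n\le(n-1)/2$ if $a_n\ge\frac13$, and $G_n\le n-1$ if $a_n\ge\frac15$. For $n=9,10$ we obtain the following upper bounds on $G_n+G_{n-1}$, all of which contradict \eqref{eq:G}.
\[
\begin{array}{c|ccc|c}
n & a_n\ge\frac13 & \frac15\le a_n<\frac13 & a_n<\frac15 & \binom{n-2}2\\[2pt]\hline
9 & 4+15 & 8+12 & 10+10 & 21\\
10 & 4+19 & 9+15 & 13+13 & 28
\end{array}
\]

For $n=7,8$ we count each sum separately. Fix $j\ge6$, and let $t_m$ be the number of triples with largest element $a_j$ and sum $1/m$. These triples are disjoint apart from $a_j$, so $t_m\le(j-1)/2$. If $t_m\ge1$, then $\frac1{3m}<a_j<\frac1m$ and $\sigma_j\le t_m/m+(j-3t_m)a_j$. The last inequality is strict when $j=3t_m$, since the triples then miss an element of $A_{j-1}$. Hence
\[
m\sigma_j<\max(j-2t_m,\ j/3)\qquad\text{if }t_m\ge1.
\]
This gives the following upper bounds on $(t_2,t_3,\ldots)$, with all later entries zero.
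\[
\begin{array}{ll|ll}
j=8,\ \sigma_j=1: & (3,2,1,1) & j=6,\ \sigma_j>\frac23: & (2,1,1,1)\\[2pt]
j=7,\ \sigma_j=1: & (3,1,1) & j=6,\ \sigma_j>\frac12: & (2,2,1,1,1,1)\\[2pt]
j=7,\ \sigma_j>\frac34: & (3,3,1,1,1) & &
\end{array}
\]
Note also that $t_2\ge1$ forces $t_m=0$ for $m\ge6$. For $j=7$, the equality $t_m=3$ forces $\sigma_7=3/m-2a_7$, so it holds for at most one $m$.

Let $n=7$. If $a_7\ge\frac13$, then $G_7\le3$ and $G_6\le6$. Otherwise $G_6\le5$, and $G_7\le4$ because $t_2=3$ forces $a_7=\frac14$ and $t_4=0$. So $G_7+G_6\le9<\binom52$.

Let $n=8$. If $a_8\ge\frac13$, then $G_8\le3$, and $G_7\le11$ by \eqref{eq:three}. If $\frac14\le a_8<\frac13$, then $G_8=t_2+t_3\le5$, and $G_7\le9$ by \eqref{eq:three}. If $a_8<\frac14$, then $G_8\le7$, and $G_7\le7$ by the two remarks after the table. So $G_8+G_7\le14<\binom62$. This proves Theorem~\ref{one}.

\section{Proofs of Theorems~\ref{threshold} and~\ref{smallk}}
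In the first three subsections, $A$ is an exceptional set.

\subsection{$k$ small}
We prove Theorem~\ref{smallk}, for which we may assume $n\ge100k$. By \eqref{eq:avg}, some $(k-1)$-set $C$ containing $a_{n-1}$ or $a_n$ has $g(C)\ge u/3\ge0.33n$. By Lemma~\ref{basic}, the elements that complete $C$ to a good set differ pairwise by at least $s/M^2$. So at least $0.33n-1$ elements of $A$ are at least $s/M^2$.

The proportion of bad $k$-sets is at most $k/n$. Hence some $(k-2)$-set $D$ lies in at most $kn/2$ bad sets. Let $X$ consist of the $\lceil n/4\rceil$ largest elements of $A\setminus D$, and let $Y$ consist of the others. Then $\min X\ge s/M^2$ and $|Y|\ge n/2$.

Put $r=\lfloor n/(5k)\rfloor$. By averaging, there are $x_1<\cdots<x_r$ in $X$ such that at most $2kr\le2n/5$ of the sets $D\cup\{x_i,y\}$ with $y\in Y$ are bad. Since $r\le n/10$, we can find $y_1<\cdots<y_r$ in $Y$ such that every $D\cup\{x_i,y_j\}$ is good. With $c=\sum D$, the matrix with entries $s/(c+x_i+y_j)$ is an integer matrix. By Cauchy's formula, its determinant is
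\[
\prod_{i=1}^r\frac{s}{c+x_i+y_i}\ \prod_{i<j}\left(\frac{x_j-x_i}{c+x_j+y_i}\cdot\frac{y_j-y_i}{c+x_i+y_j}\right).
\]
This is positive, and it is at most $M^{2r}2^{-\binom r2}$ because $x_i>y_j$. Therefore $r\le1+4\log_2M$. So $n/k=O(\log(n/k)+\log(ks))$, which proves Theorem~\ref{smallk}.

For the upper bound in Theorem~\ref{threshold}, we let $s\to\infty$ and may assume $s\le n^2$. Then $n\to\infty$, and Theorem~\ref{smallk} excludes $k=2$.

\subsection{$3\le k\le n-3$}\label{middle}
Lemma~\ref{sparse} shows that $\theta_n$ and $\theta_{n-1}$ are $O(n^{-2/5})$. By \eqref{eq:avg},
\[
\theta_n\ge(1-o(1))\frac un\qquad\text{and so}\qquad u=O(n^{3/5}).
\]
Let $U$ be a uniformly random $u$-subset of $A_{n-1}$, so that $A\setminus U$ is good with probability $\theta_n$. Put $\eta=n^{-1/5}$. By Lemma~\ref{sparse} again,
\[
\Pr\Bigl(A\setminus U\text{ is good},\ \sum U>\eta\Bigr)
\le\frac1\eta\sum_{x\in A_{n-1}}x\Pr(A\setminus U\text{ is good},\ x\in U)
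=O\Bigl(n^{-1/5}\frac un\Bigr).
\]
Let $T$ be the set of numbers $1-s/m$ lying in $(0,\eta]$. We have shown that
\begin{equation}\label{eq:lower}
\Pr\Bigl(\sum U\in T\Bigr)\ge(1-o(1))\frac un.
\end{equation}
Distinct elements of $T$ differ by at least $(1-\eta)^2/s$. List $U$ in random order. Given its first $u-2$ elements, the last two form a uniformly random pair from a set of $n-u+1$ numbers with sum less than $1$. Lemma~\ref{pairs} gives
\begin{equation}\label{eq:upper}
\Pr\Bigl(\sum U\in T\Bigm|\text{the first $u-2$ elements}\Bigr)\le\frac{1+o(1)}n\left(\frac{2s}n+1\right).
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:un}
(u-1)n\le(2+o(1))s.
\end{equation}
Since $u\ge3$, this gives $n\le(1+o(1))s$.

\subsection{$k=n-2$}
In this subsection and the next, we scale $A$ so that $\sum A=s$. Then $A\setminus\{x,y\}$ is good exactly when $x+y=\tau_j$ for some $j\ge1$, and we call such a pair an \emph{edge}. Since $A$ is exceptional, $e(A)\ge n-1$ and some edge avoids $a_n$. For $i\ne j$ we have
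\begin{equation}\label{eq:gap}
|\tau_i-\tau_j|\ge(1-\tau_i/s)(1-\tau_j/s).
\end{equation}

Fix $R$. If $R<y\le s^{2/3}$, then by \eqref{eq:gap} at most $(1+1/R+o(1))y$ of the $\tau_j$ lie in $(y,2y)$. This bounds the number of edges with larger end $y$.

We claim that an element $y>s^{2/3}$ has degree at most $y$. Put $b=s-y$. All but at most $100$ neighbors of $y$ are at most $b/100$, and by \eqref{eq:gap} these small neighbors differ pairwise by at least $0.98b^2/s^2$. So any $t\ge1$ of them have sum at least $0.49(t-1)^2b^2/s^2$. If $y\le0.8s$, then comparing this with $b$ shows that the degree is $O(\sqrt s)$. If $y>0.8s$, then $y=a_n$. Discard the two ends of an edge avoiding $a_n$. The remaining small neighbors have sum at most $b-\tau_1\le b^2/(4\tau_1)$, and $\tau_1\ge0.99$, so there are at most $0.72s+1$ of them. The degree is thus at most $0.72s+103<y$, as claimed.

Apply Lemma~\ref{quarter} to $A\cap(0,R]$, and count every other edge at its larger end. This gives
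\[
n-1\le e(A)\le\left(1+\frac1R+o(1)\right)s+\left(\frac14+o(1)\right)n.
\]
As $R$ is arbitrary, $n\le(\frac43+o(1))s$. This proves the first half of Theorem~\ref{threshold}.

\subsection{A construction for $k=n-2$}
Let $n\le(\frac43-\eps)s$ be large in terms of $\eps$, and fix an integer $r\ge20$ with $(\frac34+\frac3r)(\frac43-\eps)<1$. We need $n$ distinct positive rationals with sum $s$ that span at least $n$ edges. We use two kinds of pieces.

A \emph{path} consists of the numbers
\[
x,\qquad\tau_1-x,\qquad\tau_2-\tau_1+x,\qquad2\tau_1-\tau_2-x,
\]
where $0<x<2\tau_1-\tau_2$. Its sum is $2\tau_1<2$, and consecutive terms form three edges.

For the second kind, put $\delta_j=j-\tau_j>0$, and let $Z$ be the set of sums $\sum_{j=1}^{2r-1}c_j\delta_j$ with $c_j\in\{0,\ldots,r-1\}$. Then $|Z|\le r^{2r-1}$, and $Z\subset[0,\frac14)$ since $s$ is large. For each $j$, the set $Z$ is a union of $r$-term progressions with difference $\delta_j$, so at least $(1-\frac1r)|Z|$ of its elements $z$ have $z+\delta_j\in Z$. Given $\alpha\in(0,\frac14)$, a \emph{block} consists of the numbers
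\[
i+\alpha+z\quad\text{and}\quad i+1-\alpha-z\qquad(i\in\{0,\ldots,r-1\},\ z\in Z).
\]
It has $2r|Z|$ elements and sum $r^2|Z|$. The numbers $i+\alpha+z$ and $i'+1-\alpha-z'$ form an edge whenever $z'=z+\delta_{i+i'+1}$, so a block spans at least $(1-\frac1r)r^2|Z|$ edges.

Take $\lfloor(\frac14-\frac1r)n\rfloor$ paths, and take blocks whose total sum $\Sigma$ lies between $(\frac14+\frac4r)n$ and $(\frac14+\frac5r)n\le n/2$. We choose the parameters $x$ and $\alpha$ to be rational, one at a time, avoiding the finitely many values that would cause a repetition. The resulting set has at most $(1-\frac4r)n+2\Sigma/r\le n-2$ elements, and its sum is at most $(\frac34+\frac3r)n<s$. Its number of edges is at least
\[
\left(\frac34-\frac3r\right)n-3+\Sigma-\frac\Sigma r\ge n+\frac n{2r}-3\ge n.
\]
Finally, add new distinct positive rationals to bring the size to $n$ and the sum to $s$. This is possible because at least two numbers are added, and it completes the proof of Theorem~\ref{threshold}.

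\section{Proof of Theorem~\ref{count}}
Theorem~\ref{threshold} gives at least $(\frac43-o(1))s$ exceptional pairs, and it gives $O(s)$ of them for each value of $u$. There are at most $s$ pairs with $n<\sqrt s$. Put $K=s/n$. It therefore suffices to find an absolute constant $c>0$ such that
\begin{equation}\label{eq:power}
K\ge u^{1+c}
\end{equation}
whenever $A$ is exceptional, $s\le n^2$, and $u$ is sufficiently large, since $\sum_u s/u^{1+c}=O(s)$.

We return to the scaling $\sum A=1$. Theorem~\ref{smallk} gives $k\ge3$, so the notation and results of Section~\ref{middle} apply. By \eqref{eq:un}, $K\ge u/3$, so $s\ge n\ge u$. We may assume $K\le u^2$.

\medskip\noindent\emph{Claim.} Let $Y\subseteq A_{n-1}$ have at least $n/6$ elements, and let $2\le h\le u^{1/3}$. Then the sum of $h$ independent uniform elements of $Y$ lies in a suitable translate of $T$ with probability at least $u/(4n)$.

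\medskip
By Hoeffding's inequality for sampling without replacement, the first $u-2$ elements of $U$ include fewer than $h$ elements of $Y$ with probability $e^{-\Omega(u)}$. So by \eqref{eq:lower} and \eqref{eq:upper}, with probability at least $u/(2n)$ we have both $\sum U\in T$ and $|U\cap Y|\ge h$. When $|U\cap Y|\ge h$, choose a random $h$-tuple of distinct elements of $U\cap Y$, and condition on the rest of $U$. Each tuple then has probability at most $(|Y|-u)^{-h}\le2|Y|^{-h}$, because $uh=o(n)$. Choosing the best value for the rest of $U$ proves the claim.

We next find a large part of $A$ with additive structure, following the approach to slowly spreading convolution powers in~\cite{tao}. Let $X=A_{n-1}\cap(0,2/n]$, so that $|X|\ge n/3$. Let $\mu$ be the uniform distribution on $X$, and put $v=\lfloor u^{1/3}/2\rfloor$. A translate of $T$ has at most $9vK$ points in $[0,4v/n]$. The claim with $Y=X$ and $h=2v$ gives
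\[
\|\mu^{*v}\|_2^2\ge\|\mu^{*2v}\|_\infty\ge\frac{u}{36vKn}\ge\frac1{u^2n}.
\]
The norms $\|\mu^{*w}\|_2$ are nonincreasing in $w$, and $\|\mu\|_2^2\le3/n$. So some $f=\mu^{*w}$ with $1\le w<v$ satisfies
\[
\|f\|_2^2\ge\frac1{u^2n}\qquad\text{and}\qquad
\frac{\|\mu*f\|_2^2}{\|f\|_2^2}\ge(3u^2)^{-1/(v-1)}\ge1-\frac14u^{-1/4}.
\]

Define the symmetric, subadditive function $\rho(x)=\|f(\cdot-x)-f\|_2/\|f\|_2$, and let $V_\delta=\{x:\rho(x)\le\delta\}$. The average of $\rho(x-x')^2$ over $x,x'\in X$ is $2-2\|\mu*f\|_2^2/\|f\|_2^2\le\frac12u^{-1/4}$. Hence, for some $x'$, the set
\[
Y=X\cap(x'+V_{u^{-1/8}})
\]
has at least $|X|/2\ge n/6$ elements. On the other hand, the nonnegative numbers $\langle f(\cdot-x),f\rangle$ sum to $1$, and they are at least $\frac12\|f\|_2^2$ for $x\in V_1$. So $|V_1|\le2u^2n\le2s^3$.

Since $|V_1|\le12u^2|V_{u^{-1/8}}|$, there is a $\delta\in[u^{-1/8},\frac15]$ with $|V_{5\delta}|\le L|V_\delta|$, where $L=5^{17}$. Put $V=V_{2\delta}$. As in Ruzsa's covering argument~\cite{ruzsa}, take a maximal $F\subseteq V_{4\delta}$ for which the sets $x+V_\delta$ with $x\in F$ are disjoint. Then $|F|\le L$ and $V+V\subseteq F+V$. By induction, the $q$-fold sumset of $V$ satisfies
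\begin{equation}\label{eq:growth}
|qV|\le|(q-1)F+V|\le2q^Ls^3.
\end{equation}

Let $r=L+8$. Suppose that a translate of $V+V$ contains $r$ elements $1-s/m_i$ of $T$, with the $m_i$ in an interval of length $s^{1/(2r)}$. Then $m_i>s$ and $\gcd(m_i,m_j)\le s^{1/(2r)}$ for $i\ne j$. In any integer relation $\sum_i c_i/m_i=0$, the coefficient $c_i$ is a multiple of
\[
m_i\Big/\gcd\Bigl(m_i,\prod_{j\ne i}m_j\Bigr)>\sqrt s.
\]
So, with $q=\lfloor\sqrt s\rfloor$, different multisets of $q$ of these $r$ elements have different sums. This gives $\binom{q+r-1}{r-1}=\Omega(q^{L+7})$ points in a translate of $2qV$. But \eqref{eq:growth} allows only $O(q^{L+6})$, a contradiction.

Any translate of $Y+Y$ lies in a translate of $V+V$ and in an interval of length $4/n$. The elements of $T$ in it therefore have their values of $m$ in an interval of length $8K$, and by the last paragraph there are $O(1+Ks^{-1/(2r)})$ of them. The sum of two independent uniform elements of $Y$ takes each value with probability at most $6/n$. The claim with $h=2$ now gives
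\[
u=O\bigl(1+Ks^{-1/(2r)}\bigr).
\]
Since $u$ is large and $s\ge u$, this proves \eqref{eq:power} with $c=1/(3r)$, and with it Theorem~\ref{count}.

\section{Conclusion}
Theorem~\ref{one}, together with the solution for $(2,4)$ in~\cite{huynh}, gives $d(k,n)$ and all extremal sets for every $1<k<n$. For large $s$, the largest exceptions have $k=n-2$, since all other values of $k$ require $n\le(1+o(1))s$.

We have not determined the constant in Theorem~\ref{count}. The pairs $(n-2,n)$ contribute $(\frac43+o(1))s$ exceptions. By \eqref{eq:power} and a count of the pairs with $n<\sqrt s$, the remaining contribution is $O(s)$, but it may well be of smaller order.

\begin{problem}
Is the number of $s$-exceptional pairs $(\frac43+o(1))s$? In particular, does every $s$-exceptional pair $(n-3,n)$ satisfy $n=o(s)$?
\end{problem}

\begin{thebibliography}{9}
\bibitem{EKR} P. Erd\H os, C. Ko, and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.
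\bibitem{HM} A. J. W. Hilton and E. C. Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 18:369--384, 1967.
\bibitem{huynh} T. Huynh. Extremal problems for subset divisors. \emph{Electron. J. Combin.}, 21(1):P1.42, 2014.
\bibitem{ruzsa} I. Z. Ruzsa. An analog of Freiman's theorem in groups. \emph{Ast\'erisque}, 258:323--326, 1999.
\bibitem{tao} T. Tao. Inverse theorems for sets and measures of polynomial growth. \emph{Q. J. Math.}, 68:13--57, 2017.
\bibitem{zbarsky} S. Zbarsky. The maximum number of subset divisors of a given size. arXiv:1407.4720, 2014.
\end{thebibliography}
\end{document}
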